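\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\cost}{\operatorname{cost}}

\title{A Simultaneous $(4+\eps)$-Approximation for All Norms\\ in Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one clustering can serve every norm of the disagreement vector in unweighted, complete correlation clustering. We give a combinatorial algorithm, nearly linear-time for fixed $\eps>0$, whose output is \emph{simultaneously} $(4+\eps)$-approximate for all monotone symmetric norms and $(2^{2-1/p}+\eps)$-approximate for each $\ell_p$-norm. The first simultaneous guarantee, due to Davies, Moseley, and Newman, was $6348$, and the best previous one was $63.3$. For $1<p<\infty$ we also improve the ratio $5$ known when $p$ is given in advance. The algorithm rests on a structural fact: every clustering that minimizes the total number of disagreements is a $4$-approximation for all of these norms, and here the constant $4$ is exact. Finally, we construct instances on which no clustering is simultaneously $(5/2-\eps)$-approximate for all $\ell_p$-norms.
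\end{abstract}

\section{Introduction}

In correlation clustering \cite{BBC04}, we are given a complete graph $G=(V,E)$ on $n$ vertices whose edges are labeled positive (similar) or negative (dissimilar), and we must partition $V$ into any number of clusters. An edge is a \emph{disagreement} if it is positive and joins two clusters, or negative and lies inside one. For a clustering $\C$, the \emph{disagreement vector} $y_\C$ records the number of disagreements at each vertex.

The classical objective is $\|y_\C\|_1$. Puleo and Milenkovic \cite{PM16} proposed minimizing $\|y_\C\|_p$, which protects individual vertices more strongly as $p$ grows. These objectives can conflict. Suppose the positive edges form a star. The $\ell_\infty$-norm is minimized by placing the center with about half of the leaves. However, any $O(1)$-approximation for the $\ell_1$-norm places it with only $O(\sqrt n)$ leaves, and so loses a factor $2-o(1)$ in the $\ell_\infty$-norm.

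Davies, Moseley, and Newman \cite{DMN24} discovered that the conflict is bounded: in time $O(n^\omega)$ they find one clustering that is $6348$-approximate for every $\ell_p$-norm. Cao, Li, and Ye \cite{CLY25} lowered the constant to $63.3$, extended the guarantee to all monotone symmetric norms, and gave a nearly linear-time version. Both papers build a fractional solution and then apply the rounding of Kalhan, Makarychev, and Zhou \cite{KMZ19}, which by itself loses a factor of $5$. This leaves the following question.

\begin{center}
\emph{What is the true price of using one clustering for all norms? Is it the factor $2$ forced by the star?}
\end{center}

\subsection{Results}

We show that the price lies between $5/2$ and $4$. Let $m=n+2|E^+|$, where $E^+$ is the set of positive edges. For $y\ge0$, let $\Top_k(y)$ be the sum of the $k$ largest entries of $y$, or of all entries if $k>n$.

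\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1]$. There is a randomized combinatorial algorithm that reads the adjacency lists of $E^+$, runs in time $O_\eps(m\log^3 n)$, and with probability at least $1-1/n$ returns a clustering $\A$ such that
\begin{equation}\label{eq:main}
\Top_k(y_\A)\le (2+\eps/2)\cdot \Top_{2k}(y_\C)\qquad\text{for every clustering $\C$ and every integer $k\ge1$.}
\end{equation}
In particular, $\A$ is simultaneously a $(4+\eps)$-approximation for every monotone symmetric norm and a $(2^{2-1/p}+\eps)$-approximation for every $\ell_p$-norm, $p\in[1,\infty]$.
\end{theorem}

For example, the ratio for the $\ell_2$-norm is $2\sqrt2+\eps$. To our knowledge, nothing below $5$ was known for any $1<p<\infty$, even with an algorithm tailored to that $p$.

Davies, Moseley, and Newman asked for a simpler proof that a simultaneous $O(1)$-approximation exists. It turns out that the classical optimum is one.

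\begin{theorem}\label{thm:opt}
Every clustering that is optimal for the $\ell_1$-norm is a $4$-approximation for every monotone symmetric norm. For each $\eps>0$, there is an instance on which no $\ell_1$-optimal clustering is $(4-\eps)$-approximate for the $\ell_\infty$-norm.
\end{theorem}

The next bound applies to all clusterings, however they are computed. It shows that the star is not the worst case.

\begin{theorem}\label{thm:lower}
For each $\eps>0$, there is an instance on which no clustering is simultaneously $(5/2-\eps)$-approximate for all $\ell_p$-norms.
\end{theorem}

They also asked about weighted instances, in which $y_\C(u)$ is the total weight of the disagreements at $u$. We settle the existence question up to a constant factor.

\begin{theorem}\label{thm:weights}
On complete graphs with weights in $[\alpha,1]$, every $\ell_1$-optimal clustering is a $(1+3/\alpha)$-approximation for every monotone symmetric norm. For each $\eps\in(0,1)$, some such instance on $O(1/(\eps\alpha^2))$ vertices has no clustering that is $\frac{1-\eps}{\alpha}$-approximate for both the $\ell_1$- and $\ell_\infty$-norms. Hence unrestricted weights force a ratio of $\Omega(\sqrt n)$.
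\end{theorem}

\subsection{Related work}

For a single $\ell_p$-norm, the ratio $48$ of \cite{PM16} was improved to $7$ \cite{CGS17} and then to $5$ \cite{KMZ19}. At the two endpoints, specialized algorithms do better than Theorem~\ref{thm:main}. For $p=1$, ratios below $1.4$ are known \cite{GS26}. For $p=\infty$, Heidrich, Irmai, and Andres \cite{HIA24} obtained $4$, and Cao, Roche, and Su \cite{CRS25} obtained $3$. Bounded weights were studied for fixed $p$ by Jafarov et al.\ \cite{JKMM21}.

The all-norms objective originates in load balancing \cite{AERW04}. For correlation clustering it has also been considered in parallel \cite{CLY25} and online \cite{DMN26} models.

\section{Preliminaries}

\subsection{Notation}

Let $N_u$ consist of $u$ and its positive neighbors, and let $d_u=|N_u|$. From now on, ``neighbor'' means positive neighbor. Let $\C(u)$ be the cluster of $\C$ containing $u$, so that $y_\C(u)=|N_u\sd \C(u)|$. The number of disagreements is $\cost(\C)=\frac12\|y_\C\|_1$. For a vector $z$ and a set $U$, we write $z(U)=\sum_{u\in U}z(u)$.

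Set $\sigma(u,v)=1$ on positive edges, $\sigma(u,v)=-1$ on negative edges, and $\sigma(u,u)=0$. Let $\sigma(u,K)=\sum_{v\in K}\sigma(u,v)$. Then
\begin{equation}\label{eq:sigma}
|N_u\sd(K\cup\{u\})|=d_u-1-\sigma(u,K),\qquad\text{and}\qquad \sigma(u,K)\le 2d_u-1-|K|.
\end{equation}
For a nonempty set $S$ and a clustering $\A$, define
\[
y_S(u)=|N_u\sd S|,\qquad Y(S)=\sum_{u\in S}y_S(u),\qquad D(S)=\min_{K\in\A\cup\{\emptyset\}}|K\sd S|,\qquad h(u)=\sigma(u,\A(u)).
\]
Thus $y_S$ gives the disagreements of the members of $S$ when $S$ is a cluster, and $D(S)$ measures how far $\A$ is from containing $S$.

We use two standard facts. The first is the classical dominance theorem for weak majorization \cite{MOA11}; following \cite{CS19}, it was applied to our problem in \cite{CLY25}.

\begin{fact}\label{fact:fan}
If $y,z\in\mathbb R^n_{\ge0}$ and $\Top_k(y)\le\Top_k(z)$ for all $k$, then $\|y\|\le\|z\|$ for every monotone symmetric norm.
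\end{fact}

\begin{fact}\label{fact:weights}
If $y\ge0$, $0\le\pi_u\le1$, and $\sum_u\pi_u\le k$ for an integer $k$, then $\sum_u\pi_uy(u)\le\Top_k(y)$.
\end{fact}

\subsection{Summary of work by Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan, and Zhang}

To \emph{insert} a set $S$ into $\A$ is to remove its vertices from their clusters and make $S$ a new cluster. Call the result $\A+S$, and define the \emph{gain} $g(S)=\cost(\A)-\cost(\A+S)$. Directly from the definitions,
\begin{equation}\label{eq:quad}
g(S)=-\sum_{u\in S}h(u)+\sum_{\{u,v\}\subseteq S}c(u,v),\qquad
c(u,v)=\begin{cases}2\sigma(u,v)&\text{if }\A(u)=\A(v),\\ \sigma(u,v)&\text{otherwise.}\end{cases}
\end{equation}
We call $\A$ a \emph{local optimum} if $g(S)\le0$ for all $S$.

Cohen-Addad et al.\ \cite{CLPTYZ24} studied local search with this move. They proved that a local optimum is $2$-approximate for the $\ell_1$-norm, and implemented the search efficiently using preclustering and sampling. We take three things from their work: the move itself, the use of batched sampling to find good moves, and the idea of isolating a vertex whose cluster is much smaller than its degree. Their guarantee concerns the total cost, which allows errors to be averaged over the whole graph. We need a guarantee around every vertex, so we give a separate implementation.

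\subsection{Technical overview}

Let $S$ be a cluster of any competing clustering. Since inserting $S$ does not help, some cluster of a local optimum $\A$ is within distance $3Y(S)/|S|$ of $S$. Every $u\in S$ has the option of joining that cluster. Hence $u$ pays at most its own cost in $S$ plus three times the \emph{average} cost in $S$. Averaging does not increase a symmetric norm, so the ratio is $1+3=4$. Section~\ref{sec:exact} gives this argument.

In Section~\ref{sec:main} we sharpen it to \eqref{eq:main}, show that it tolerates additive errors, and compute an approximate local optimum. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The sampling subroutine and the proof of Theorem~\ref{thm:weights} are in the appendices.

\section{A Special Case: Exact Local Optima}\label{sec:exact}

The following inequality holds for every clustering and drives all of our upper bounds.

\begin{lemma}\label{lem:insert}
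Fix $\A$ and a nonempty set $S$. For $u\in S$, let $D_u=|\A(u)\sd S|$ and $e(u)=|(\A(u)\sd S)\cap(N_u\sd S)|$. Then $e(u)\le y_S(u)$ and $y_\A(u)-y_S(u)=D_u-2e(u)$, and
\[
\boxed{\;|S|\cdot D(S)\le\sum_{u\in S}D_u\le 3e(S)+2g(S)\le 3Y(S)+2g(S).\;}
\]
\end{lemma}

\begin{proof}
Call an edge \emph{flipped} if its endpoints are together in exactly one of $\A$ and $\A+S$. A flipped edge is a disagreement in exactly one of the two. There are $D_u$ flipped edges at $u\in S$, of which $e(u)$ are disagreements in $\A+S$. This gives the first two claims.

Write $g(S)=g_{\rm in}+g_{\rm out}$, where the terms come from the flipped edges with two endpoints and with one endpoint in $S$, respectively. Only edges that are disagreements in $\A+S$ contribute negatively, so $-g_{\rm out}\le e(S)$. Therefore
\[
\sum_{u\in S}\bigl(D_u-2e(u)\bigr)=2g_{\rm in}+g_{\rm out}=2g(S)-g_{\rm out}\le 2g(S)+e(S).
\]
Finally, $D(S)\le D_u$ for every $u\in S$.
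\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\emph{Upper bound.} An $\ell_1$-optimal clustering $\A$ is a local optimum. Let $S$ be a cluster of an arbitrary clustering $\C$, let $K$ attain $D(S)$, and let $u\in S$. Moving $u$ to $K$ is the insertion of $K\cup\{u\}$, and it changes only edges at $u$. So, by the triangle inequality and Lemma~\ref{lem:insert},
\begin{equation}\label{eq:pointwise}
y_\A(u)\le|N_u\sd(K\cup\{u\})|\le y_S(u)+D(S)\le y_\C(u)+3\,\frac{Y(S)}{|S|}.
\end{equation}
For any set $U$ of $k$ vertices, Fact~\ref{fact:weights} now gives
\[
y_\A(U)\le y_\C(U)+3\sum_{S\in\C}\frac{|U\cap S|}{|S|}\,y_\C(S)\le4\Top_k(y_\C).
\]
Fact~\ref{fact:fan} completes the upper bound.

\emph{Tightness.} Let $b\ge5$. Take blocks $S_1,S_2,S_3$ of size $b$ and blocks $T_1,T_2,T_3$ of size $b+2$. Make $S=S_1\cup S_2\cup S_3$ and each $S_i\cup T_i$ a positive clique. Add a vertex $u$ that is positive to $S$ and to $b$ new leaves. All other edges are negative. The clusters $S\cup\{u\},T_1,T_2,T_3$, with the leaves as singletons, have $\ell_\infty$-norm $b+2$.

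Let $\A$ be $\ell_1$-optimal. The clusters $S_i\cup T_i$, with all other vertices as singletons, show that $\cost(\A)\le3b^2+4b$. As is well known, $\A$ does not separate two vertices with $N_v=N_w$: otherwise optimality would give both $h(v)\ge h(w)+1$ and $h(w)\ge h(v)+1$. So each block lies within a cluster. Count the disagreements among the blocks.
\begin{itemize}
\item If all three $S_i$ are together, there are at least $3b(b+2)>3b^2+4b$.
\item If exactly two are together, there are at least $2b^2+2b(b+2)>3b^2+4b$.
\item If they are all apart, there are $3b^2$ among the $S_i$, and any further disagreeing pair of blocks adds at least $b^2>4b$.
\end{itemize}
Hence $\A$ partitions the blocks into the three sets $S_i\cup T_i$, each of which has $\sigma(u,S_i\cup T_i)<0$. A leaf has $h\ge0$, so by \eqref{eq:sigma} its cluster has at most three vertices. It follows that $h(u)\le2$ and $y_\A(u)\ge4b-2$. The ratio $(4b-2)/(b+2)$ tends to $4$.
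\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Subsection~\ref{sec:stable} derives \eqref{eq:main} from an approximate form of local optimality. Subsection~\ref{sec:additive} reduces that property to two additive conditions, and Subsection~\ref{sec:alg} gives an algorithm that meets them. We combine the pieces in Subsection~\ref{sec:finish}.

\subsection{Bounding the norms of a stable clustering}\label{sec:stable}

\begin{definition}
For $\delta\in[0,1]$, a clustering $\A$ is \emph{$\delta$-stable} if every nonempty $S\subseteq V$ satisfies:
\begin{enumerate}
\item[(S1)] $y_\A(u)\le(1+\delta)(y_S(u)+D(S))$ for all $u\in S$;
\item[(S2)] if $Y(S)\le|S|^2$, then $g(S)\le\delta Y(S)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
If $\A$ is $\delta$-stable, then $\Top_k(y_\A)\le(2+8\delta)\Top_{2k}(y_\C)$ for all $\C$ and $k$.
\end{lemma}

\begin{proof}
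Fix $S\in\C$ and $U\subseteq S$. Write $y=y_\C$, $s=|S|$, $\mu=|U|/s$, $Y=Y(S)$, and $D=D(S)$. We claim that there are weights $\pi_u\in[0,2]$, for $u\in S$, with sum at most $4|U|$ and
\begin{equation}\label{eq:cluster}
\boxed{\;y_\A(U)\le\sum_{u\in S}\pi_uy(u)+\delta\bigl(y(U)+7\mu Y\bigr).\;}
\end{equation}

\paragraph{Case 1:}\emph{$Y>s^2$.}
Since $D\le s$, we have $|U|D\le\mu Y$, so (S1) gives $y_\A(U)\le(1+\delta)(y(U)+\mu Y)$. Take $\pi_u=1+\mu$ on $U$ and $\pi_u=\mu$ elsewhere. These sum to $2|U|$.

\paragraph{Case 2:}\emph{$Y\le s^2$ and $\mu>1/2$.}
By Lemma~\ref{lem:insert} and (S2),
\[
y_\A(U)\le y_\A(S)\le Y+e(S)+2\delta Y\le2Y+4\delta\mu Y.
\]
Take $\pi_u=2$ throughout $S$. These sum to $2s<4|U|$.

\paragraph{Case 3:}\emph{$Y\le s^2$ and $\mu\le1/2$.}
Lemma~\ref{lem:insert} and (S2) give $D\le5Y/s$. We bound the excess of $U$ in two ways:
\begin{align*}
y_\A(U)-y(U)&\le\mu sD+\delta\bigl(y(U)+5\mu Y\bigr),\\
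y_\A(U)-y(U)&\le3e(S)+2\delta Y-(1-\mu)sD-2e(U).
\end{align*}
The first is (S1). The second is Lemma~\ref{lem:insert}, using $D_u\ge D$ for $u\in S\setminus U$. Multiply the first by $1-\mu$ and the second by $\mu$, and add. The terms in $D$ cancel, leaving
\[
y_\A(U)\le y(U)+\mu\bigl(e(U)+3e(S\setminus U)\bigr)+\delta\bigl(y(U)+7\mu Y\bigr).
\]
Since $e\le y$, we may take $\pi_u=1+\mu$ on $U$ and $\pi_u=3\mu$ elsewhere. These are at most $3/2$ and sum to $(4-2\mu)|U|$. This proves the claim.

\medskip
Now let $W$ be any set of at most $k$ vertices, and sum \eqref{eq:cluster} over $S\in\C$ with $U=W\cap S$. By Fact~\ref{fact:weights}, the weighted sums total at most $2\Top_{2k}(y)$. By the same fact, the terms $y(U)$ and the terms $\mu Y$ each total at most $\Top_k(y)\le\Top_{2k}(y)$.
\end{proof}

\subsection{Additive errors suffice}\label{sec:additive}

Sampling can detect only gains of order $|S|^2$, whereas $Y(S)$ may be much smaller. In that situation, however, $S$ is close to a cluster of $\A$, and single-vertex moves account for almost all of its gain.

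\begin{lemma}\label{lem:additive}
Let $\delta\in(0,1]$, $\beta=\delta/40$, and $\lambda=\beta^2$. Then $\A$ is $\delta$-stable provided that:
\begin{enumerate}
\item[(A1)] every $u$ has $h(u)\ge0$, and $h(u)\ge\sigma(u,K)-\lambda d_u$ for all $K\in\A$ with $|K|\ge2$;
\item[(A2)] every $S$ with $\sum_{u\in S}d_u\le2|S|^2$ has $g(S)\le\lambda|S|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$, abbreviate $s,Y,D$ as before, and let $K$ attain $D$. Note that $d_u\le s+y_S(u)$.

\emph{Proof of (S1).} If $|K|\le1$, then $y_\A(u)\le d_u-1\le y_S(u)+s-1\le y_S(u)+D$. If $u\in K$, then $y_\A(u)\le y_S(u)+D$ by the triangle inequality. In the remaining case, (A1) and \eqref{eq:sigma} give $y_\A(u)\le y_S(u)+D+\lambda d_u$. Since $u\notin K$,
\[
d_u=|N_u\cap K|+|N_u\setminus K|\le y_\A(u)+y_S(u)+D.
\]
So (S1) holds with factor $\frac{1+\lambda}{1-\lambda}\le1+\delta$.

\emph{Proof of (S2).} If $s=1$, then $g(S)\le0$ by \eqref{eq:quad} and (A1). Let $s\ge2$ and $Y\le s^2$. Then $\sum_{u\in S}d_u\le2s^2$, so $g(S)\le\beta^2s^2$. This suffices when $Y\ge\beta s^2$.

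Otherwise Lemma~\ref{lem:insert} gives $D\le5\beta s$, and in particular $|K|\ge2$. Compare $g(S)$ with
\[
\sum_{u\in S\setminus K}\bigl(\sigma(u,K)-h(u)\bigr)-\sum_{w\in K\setminus S}h(w).
\]
Every edge contributes equally to the two quantities, unless both its endpoints are in $S\sd K$. For such an edge the contributions differ by at most $2$. By (A1) and Lemma~\ref{lem:insert},
\[
g(S)\le\lambda(sD+Y)+D^2\le6\beta sD+\beta Y\le19\beta Y+12\beta g(S).
\]
As $\beta\le1/40$, we conclude that $g(S)\le40\beta Y=\delta Y$.
\end{proof}

\subsection{The local search}\label{sec:alg}

In this subsection, implicit constants may depend on $\lambda$. We first describe the sets that the algorithm looks for.

\begin{definition}
A \emph{witness} for $v$ in $\A$ is a set $Z\ni v$, of size $z$, such that:
\begin{enumerate}
\item[(W1)] $\lambda z/2\le d_u\le64z/\lambda^2$ and $|\A(u)|\le3d_u$ for all $u\in Z$;
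\item[(W2)] every partition $Z=X\sqcup X'$ has at least $\frac\lambda2|X||X'|$ positive edges across it;
\item[(W3)] $g(Z)\ge\lambda z^2/4$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:search}
There are constants $R,\gamma>0$, depending only on $\lambda$, and a procedure $\textsc{Search}(v)$ with the following properties. Given the cluster labels, cluster sizes, and values $h(\cdot)$, it runs in time $O(d_v\log^3n)$. Except with probability $1/(Cn^3)$, where $C$ is any prescribed constant:
\begin{enumerate}
\item if $v$ has a witness, then the procedure returns a set;
\item any returned set $X$ has $g(X)\ge\gamma d_v^2$ and $|X|\le Rd_v$, and $d_u,|\A(u)|\le Rd_v$ for all $u\in X$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:search}. Until Subsection~\ref{sec:finish}, we assume that no call fails. Set
\[
\theta=\min\{\lambda/3,\ \gamma/(2R^2)\},\qquad\eta=\min\{\theta/8,\ \lambda^3/1024\}.
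\]

At all times, each vertex is either \emph{idle}, in which case it is a singleton cluster, or belongs to a \emph{group}. A group is a cluster that keeps its identity as vertices enter and leave. The algorithm decreases the potential
\[
\Phi=\cost(\A)+\theta\sum_{u\text{ not idle}}d_u .
\]
For a vertex $u$, the \emph{value} of being idle is $0$, and the value of a group $K$ is $\sigma(u,K)-\theta d_u$. Moving $u$ lowers $\Phi$ by exactly its increase in value. We call $u$ \emph{content} if no option beats its current one by $\theta d_u/2$ or more. A content vertex satisfies
\begin{equation}\label{eq:content}
h(u)\ge\sigma(u,K)-\tfrac32\theta d_u\ \text{ for every group }K,\qquad\text{and}\qquad h(u)>\tfrac12\theta d_u\ \text{ if $u$ is not idle.}
\end{equation}

A queue holds the vertices awaiting examination, each at most once. A vertex enters the queue when it is \emph{marked}, or when it has received at least $\eta d_u$ \emph{notices} since its last examination. Each group has a \emph{reference size} $r$, initially its size at creation, and a counter of subsequent arrivals and departures. To \emph{refresh} a group, we mark its members, set $r$ to its current size, and reset its counter. Empty groups are discarded.

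\begin{algorithm}\label{alg}\normalfont
Start with all vertices idle and marked. While the queue is nonempty, remove a vertex $v$ and examine it:
\begin{enumerate}
\item Reset the notice count of $v$. If $v$ is marked, unmark it and send a notice to each of its neighbors.
\item If $v$ is not content, move it to its best option. Otherwise call $\textsc{Search}(v)$; if a set $X$ is returned, insert $X$ as a new group and mark $v$.
\item Mark every vertex that was moved. Refresh every group whose counter exceeds $\eta r$.
\end{enumerate}
\end{algorithm}

Between examinations, every group has counter at most $\eta r$ and size between $(1-\eta)r$ and $(1+\eta)r$. This gives the next fact.

\begin{fact}\label{fact:drift}
If a group is not refreshed between two moments, its two versions differ in at most $2\eta|K|$ vertices, where $K$ is either version.
\end{fact}

\subsubsection{Run-time}

\begin{lemma}\label{lem:time}
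The sum of $d_v$ over all examinations is $O(m)$, and Algorithm~\ref{alg} runs in time $O(m\log^3n)$.
\end{lemma}

\begin{proof}
When a vertex $u$ changes cluster, define the \emph{weight} of this transfer as $d_u$ plus the sizes of its source and destination. Existing clusters are measured at the start of the move. We first show that each move lowers $\Phi$ by a constant fraction of the total weight of its transfers.

A vertex move lowers $\Phi$ by at least $\theta d_v/2$. Its destination has nonnegative value, so it has fewer than $2d_v$ vertices by \eqref{eq:sigma}. If its source $K$ has $|K|\ge4d_v$, then $h(v)\le-|K|/2$, and $\Phi$ drops by at least $|K|/2$. An insertion lowers $\Phi$ by at least $(\gamma-\theta R^2)d_v^2\ge\gamma d_v^2/2$ and has total weight at most $3R^2d_v^2$.

Since $\Phi$ starts below $m$ and stays nonnegative, all transfers together have weight $O(m)$. Likewise, the sum of $d_v$ over examinations that make a move is $O(m)$.

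A refresh with old reference size $r$ follows more than $\eta r$ transfers, each of weight at least $r/2$. Each transfer is counted by at most two groups. So the sum of $r^2$ over all refreshes is $O(m)$. A move adds at most one vertex to an existing group, so the new reference size is at most $3r$.

Next consider an examination of a marked vertex $v$ that makes no move. Charge $d_v$ to the event that most recently marked $v$. The initialization, the transfers, and the successful searches receive $O(m)$ in total. If the event is a refresh, then $v$ is still in the refreshed group $K$, and $K$ has not been refreshed since. By \eqref{eq:content}, $d_v<2|K|/\theta=O(r)$. Thus this refresh receives $O(r^2)$ from all its members together.

Marked examinations therefore contribute $O(m)$, and so $O(m)$ notices are sent. Each unmarked examination of $v$ uses up at least $\eta d_v$ notices. This proves the first claim.

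For the second, store the size of each group and, for each vertex, its number of neighbors in its own group. A transfer of $u$ updates these in time $O(d_u)$, and they determine $h(\cdot)$. Only a group containing a neighbor of $v$ can have positive value, so the best option of $v$ is found in time $O(d_v)$. The calls to \textsc{Search} dominate the run-time.
\end{proof}

\subsubsection{Correctness}

We use the following observation twice. If $u$ is not marked after time $t$, then from $t$ onward it either stays idle or stays in one group, and that group is never refreshed.

\begin{lemma}\label{lem:A1}
The final clustering satisfies (A1).
\end{lemma}

\begin{proof}
Let $t$ be the last examination of $u$. At that time $u$ is content, and it is never marked again. If $u$ is in a group, then this group has fewer than $2d_u$ vertices at time $t$, by \eqref{eq:sigma} and \eqref{eq:content}. By Fact~\ref{fact:drift}, $h(u)$ later changes by at most $4\eta d_u\le\theta d_u/2$. So $h(u)\ge0$ at the end. The same conclusions are trivial if $u$ is idle.

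It remains to consider a final group $K\not\ni u$ with $\sigma(u,K)>\lambda d_u$. It has fewer than $2d_u$ vertices and contains more than $\eta d_u$ neighbors of $u$. Every neighbor marked after time $t$ later sends $u$ a notice, and $u$ receives fewer than $\eta d_u$ of these. So some member of $K$ is not marked after $t$. Hence $K$ exists at time $t$ and is not refreshed afterward, and $\sigma(u,K)$ changes by at most $4\eta d_u$. From \eqref{eq:content}, at the end we have
\[
h(u)\ge\sigma(u,K)-\bigl(\tfrac32\theta+8\eta\bigr)d_u\ge\sigma(u,K)-\lambda d_u.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A2}
The final clustering satisfies (A2).
\end{lemma}

\begin{proof}
Suppose that a set $S$ of size $s$ violates (A2) in the final clustering. We extract a witness from $S$.

Fewer than $\lambda s/8$ vertices of $S$ have $d_u>16s/\lambda$. By \eqref{eq:quad} and $h\ge0$, deleting one of them lowers the gain by at most $2s$. The remaining set $S'$ therefore has $g(S')>3\lambda s^2/4$. Choose a nonempty $Z\subseteq S'$ maximizing
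\[
\varphi(Z)=\frac{g(Z)}{|Z|}-\frac\lambda2|Z|,
\]
and let $z=|Z|$. Then $\varphi(Z)\ge\varphi(S')>\lambda s/4$, so $g(Z)\ge\lambda z^2/2$. Also $g(Z)\le z^2$ by \eqref{eq:quad}, so $z>\lambda s/4$. Thus $d_u\le64z/\lambda^2$ for $u\in Z$.

Every $X\subseteq Z$ has $g(X)\le\varphi(Z)|X|+\frac\lambda2|X|^2$, with equality for $X=Z$. For a partition $Z=X\sqcup X'$, it follows that
\[
\sum_{u\in X,\,w\in X'}c(u,w)=g(Z)-g(X)-g(X')\ge\lambda|X||X'|.
\]
Since $c\le2$ on positive edges and $c<0$ on negative edges, (W2) holds. Taking $X=\{u\}$ gives $d_u\ge\lambda z/2$.

Let $t$ be the last time that any vertex of $Z$ is examined, and let $v$ be that vertex. No vertex of $Z$ is marked from then on. In particular, $\textsc{Search}(v)$ is called at time $t$ and returns nothing. The final cluster of each $u\in Z$ has fewer than $2d_u$ vertices, as $h(u)\ge0$. By Fact~\ref{fact:drift}, it differs from the cluster of $u$ at time $t$ in at most $4\eta d_u$ vertices. So (W1) holds at time $t$. The coefficients $c(u,w)$ within $Z$ have not changed since $t$, so the gain of $Z$ at that time is at least
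\[
\frac{\lambda z^2}2-4\eta\sum_{u\in Z}d_u\ge\frac{\lambda z^2}2-\frac{256\eta z^2}{\lambda^2}\ge\frac{\lambda z^2}4.
\]
Thus $Z$ is a witness for $v$ at time $t$, contradicting Lemma~\ref{lem:search}.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg} with $\delta=\eps/16$ and $\lambda=(\delta/40)^2$, stopping it if it exceeds the time bound of Lemma~\ref{lem:time}. As long as no search fails, there are at most $Cn^2$ examinations for some constant $C=C(\lambda)$. So with probability at least $1-1/n$, no search fails. In that event the output is $\delta$-stable by Lemmas~\ref{lem:additive}, \ref{lem:A1}, and~\ref{lem:A2}, and Lemma~\ref{lem:stable} gives \eqref{eq:main}.

Since $\Top_{2k}\le2\Top_k$, Fact~\ref{fact:fan} yields the ratio $4+\eps$. For the $\ell_p$-norm, sort $y_\C$ as $y_1\ge y_2\ge\cdots$, pad it with zeros, and let $z_j=y_{2j-1}+y_{2j}$ for $1\le j\le n$. Then $\Top_k(z)=\Top_{2k}(y_\C)$ and $\|z\|_p\le2^{1-1/p}\|y_\C\|_p$. By Fact~\ref{fact:fan},
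\[
\|y_\A\|_p\le(2+\eps/2)\|z\|_p\le(2^{2-1/p}+\eps)\|y_\C\|_p.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The instance has three layers of very different sizes, and each layer dominates a different norm. The largest layer keeps four cliques intact. The middle layer forces them to merge in pairs. The last layer, a single vertex, is then left with no useful cluster.

\paragraph{The instance.}
Fix a small $\eps>0$ and let $b\to\infty$ through multiples of $3$. Take disjoint positive cliques $K_1,\dots,K_4$ of size $b$ and a positive clique $Q$ of size $3b$.

Between $K_1$ and $K_2$, and also between $K_3$ and $K_4$, place a positive bipartite graph in which all degrees are $b/3+o(b)$, and in which any subsets $P,P'$ of the two sides span $|P||P'|/3\pm o(b^2)$ edges. A random graph of density $1/3$ has these properties, by Hoeffding's inequality and a union bound.

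Next add \emph{special} vertices: sets $W$ and $W'$ of size $\lfloor b/\log b\rfloor$, and one vertex $u$.
\begin{itemize}
\item Each vertex of $W$ is positive to $K_1\cup K_2$ and to $2b/3$ vertices of $K_3$.
\item Each vertex of $W'$ is positive to $K_3\cup K_4$ and to $2b/3$ vertices of $K_1$.
\item The vertex $u$ is positive to $K_1\cup K_3$ and to $4b/3$ vertices of $Q$.
\end{itemize}
All other edges are negative. Note that $n\le8b$. Suppose that $\A$ is $(5/2-\eps)$-approximate for every $\ell_p$-norm.

\paragraph{Three norms.}
First take $p=\sqrt{\log\log b}$. Compare $\A$ with the clusters $K_1,\dots,K_4,Q$, leaving the special vertices as singletons. There, vertices of the $K_i$ pay $b/3+o(b)$, vertices of $Q$ pay at most $1$, and special vertices pay at most $4b$. Since $12^p=o(\log b)$, the $p$th power of this norm is at most $5b\,(b/3+o(b))^p$. Call $v$ \emph{bad} if $y_\A(v)>(5/6-\eps/4)b$, and \emph{good} otherwise. The number of bad vertices is at most
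\begin{equation}\label{eq:bad}
5b\left(\frac{5/6-\eps/3+o(1)}{5/6-\eps/4}\right)^p=o(b).
\end{equation}

Second, take $p=\sqrt{\log b}$. Compare $\A$ with the clusters $K_1\cup K_2\cup W$, $K_3\cup K_4\cup W'$, $Q$, and $\{u\}$. Every vertex except $u$ pays at most $2b/3+o(b)$, and $u$ pays $10b/3$. Since $6^p\le n$, this norm is at most $(2n)^{1/p}(2b/3+o(b))$. As $(2n/|W|)^{1/p}\to1$, some $w\in W$ has $y_\A(w)\le(5/2-\eps)(2b/3+o(b))$. The same holds for some $w'\in W'$. These vertices have $8b/3$ neighbors, so \eqref{eq:sigma} gives
\begin{equation}\label{eq:w}
h(w),\ h(w')\ge(1+\eps/2)b.
\end{equation}

Third, take $p=\infty$. Compare $\A$ with the clusters $K_1\cup K_3\cup W\cup W'\cup\{u\}$, $K_2$, $K_4$, and $Q$. Every vertex pays at most $4b/3+o(b)$. Since $u$ has $10b/3$ neighbors,
\begin{equation}\label{eq:u}
h(u)\ge\eps b.
\end{equation}

\paragraph{The cliques stay intact.}
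Let $X\in\A$ contain a good vertex of $K_1$. Put $x_i=|X\cap K_i|/b$ and $x_Q=|X\cap Q|/b$. Goodness implies $x_1\ge1/6$. By the choice of the bipartite graphs, the average of $y_\A$ over $X\cap K_1$ is
\[
\Bigl((1-x_1)+\tfrac13(1-x_2)+\tfrac23x_2+x_3+x_4+x_Q\Bigr)b\pm o(b).
\]
By \eqref{eq:bad}, this average is at most $(5/6-\eps/4)b+o(b)$. Hence
\begin{equation}\label{eq:half}
x_1>\tfrac12+x_3+x_4+x_Q .
\end{equation}
Only one cluster can contain more than half of $K_1$, so all good vertices of $K_1$ lie in one cluster $X_1$. The same argument gives clusters $X_2,X_3,X_4$ for the other $K_i$. A good vertex of $Q$ shares its cluster with more than half of $Q$, so all of these lie in one cluster $X_Q$.

By \eqref{eq:bad}, each of these clusters contains all but $o(b)$ vertices of its clique, and only $o(b)$ vertices of $V$ are bad or special. By \eqref{eq:half} and its symmetric versions, the only possible coincidences among the five clusters are $X_1=X_2$ and $X_3=X_4$.

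\paragraph{The contradiction.}
If $X_1\ne X_2$, then $\sigma(w,X)\le b+o(b)$ for every $X\in\A$, contrary to \eqref{eq:w}. So $X_1=X_2$, and likewise $X_3=X_4$. But now $\sigma(u,X_1)$ and $\sigma(u,X_3)$ are $o(b)$, while $\sigma(u,X_Q)=-b/3+o(b)$, and all other clusters have size $o(b)$. This contradicts \eqref{eq:u}. \qed

\section{Conclusion}

Local search for the total number of disagreements controls all monotone symmetric norms at once, with a better constant than was known for any single $\ell_p$-norm with $1<p<\infty$.

We have not determined the optimal simultaneous ratio, which lies in $[5/2,4]$. By Theorem~\ref{thm:opt}, going below $4$ will require departing from the $\ell_1$ objective, since even its exact optimum does not suffice. A natural target is $3$, the ratio known for the $\ell_\infty$-norm alone. In addition, the constant hidden in our run-time is exponential in a power of $1/\eps$, and it would be useful to make this dependence polynomial.

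\appendix

\section{Finding an Improving Set}\label{app:search}

Step 2 below is the batched sampling method of Goldreich, Goldwasser, and Ron \cite{GGR98} for dense instances. A method of the same kind is used in \cite{CLPTYZ24}.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $d=d_v$ and $B=384/\lambda^3$. Call $u$ \emph{eligible} if $d_u\le Bd$ and $|\A(u)|\le Bd$; such a vertex has $|h(u)|\le Bd$. If $v$ has a witness $Z$ of size $z$, then (W1) shows that $z\ge\lambda^2d/64$ and that all of $Z$ is eligible. If $v$ is not eligible, return nothing.

Choose an integer $L$ with $(1-\lambda/4)^{L-1}(2+64B/\lambda^2)\le\lambda/8$, and set $R=(L+1)B$ and $\gamma=\lambda^5/2^{17}$. We describe one trial, and show that if a witness $Z$ exists, then with constant probability the trial produces a set of gain at least $3\gamma d^2$.

\paragraph{Step 1:}\emph{Cover most of $Z$.}
Start with $H=\{v\}$. Repeat $L$ times: pick a uniformly random vertex of $H$, and add its eligible neighbors to $H$. Then $|H|\le Rd$ throughout.

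By (W2), $|H\cap Z|\ge\lambda z/2$ after the first round. In each later round, (W2) and averaging show that at least a $\lambda/4$ fraction of the vertices of $H\cap Z$ are each adjacent to at least a $\lambda/4$ fraction of $Z\setminus H$. We pick one of them with probability at least $\lambda^2z/(8Rd)\ge\lambda^4/(512R)$. So with constant probability, $|Z\setminus H|\le(1-\lambda/4)^{L-1}z$ at the end.

By \eqref{eq:quad}, deleting a vertex from a subset of $Z$ changes the gain by at most $2z+Bd\le(2+64B/\lambda^2)z$. In the event above, therefore,
\[
g(Z\cap H)\ge\lambda z^2/8\ge4\gamma d^2.
\]

\paragraph{Step 2:}\emph{Optimize over subsets of $H$.}
Choose integers $a,q$ with $2R^2(2/\sqrt q+1/a)\le\gamma$. Split $H$ into blocks $H_1,\dots,H_a$ of size at most $\lceil|H|/a\rceil$. For each $i$, draw independent uniform vertices $w_{i1},\dots,w_{iq}\in H$ and independent uniform bits $\xi_{i1},\dots,\xi_{iq}$. Put $u\in H_i$ into $X$ exactly when
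\[
\widetilde M(u):=-h(u)+\frac{|H|}q\sum_{j=1}^q\xi_{ij}\,c(u,w_{ij})>0.
\]

For the analysis, let $X_0$ maximize $g$ over subsets of $H$. Obtain $X_i$ from $X_{i-1}$ by applying this rule to the block $H_i$, but with the \emph{correct} bits $\xi_{ij}=\mathbf 1[w_{ij}\in X_{i-1}]$. With these bits, $\widetilde M(u)$ is an unbiased estimate of $M(u)=-h(u)+\sum_{w\in X_{i-1}}c(u,w)$, and $\mathbb E|\widetilde M(u)-M(u)|\le2|H|/\sqrt q$.

Let $\chi=\mathbf 1_{X_i}-\mathbf 1_{X_{i-1}}$. The rule ensures that $\chi(u)\widetilde M(u)\ge0$, so by \eqref{eq:quad},
\begin{align*}
g(X_i)-g(X_{i-1})&=\sum_{u\in H_i}\chi(u)M(u)+\sum_{\{u,w\}\subseteq H_i}\chi(u)\chi(w)c(u,w)\\
&\ge-\sum_{u\in H_i}|\widetilde M(u)-M(u)|-\frac{|H_i||H|}a.
\end{align*}
Summing over $i$, the nonnegative loss $g(X_0)-g(X_a)$ has expectation at most $|H|^2(2/\sqrt q+1/a)\le\gamma d^2/2$. It is thus at most $\gamma d^2$ with probability at least $1/2$. Given the sampled vertices, the random bits are all correct with probability $2^{-aq}$, and then $X=X_a$. So $g(X)\ge3\gamma d^2$ with constant probability.

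\paragraph{Step 3:}\emph{Test the candidate.}
Compute the linear part of \eqref{eq:quad} exactly, and estimate the sum over pairs from $O(\log n)$ random pairs of $X$. By Hoeffding's inequality, the error is at most $\gamma d^2$ except with any prescribed inverse-polynomial probability. Return $X$ if the estimate of $g(X)$ is at least $2\gamma d^2$.

\medskip
Running $O(\log n)$ independent trials gives both guarantees. Each trial evaluates $O(d+\log n)$ coefficients $c(u,w)$, and each evaluation takes time $O(\log n)$ once the adjacency lists are sorted. The total time is $O(d\log^3n)$.
\end{proof}

\section{Weighted Instances}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
\emph{Upper bound.} Let $\A$ be $\ell_1$-optimal, and let $S$ be a cluster of any clustering $\C$. The proof of Lemma~\ref{lem:insert} is unchanged if edges are counted with their weights. It shows that the weight of the flipped edges at $u$, summed over $u\in S$, is at most $3y_\C(S)$. Weights are at least $\alpha$, so some $K\in\A$ has $|K\sd S|\le3y_\C(S)/(\alpha|S|)$. Weights are at most $1$ and each $u\in S$ may move to $K$, so $y_\A(u)\le y_\C(u)+|K\sd S|$. This is \eqref{eq:pointwise} with $3/\alpha$ in place of $3$, and we finish as in Section~\ref{sec:exact}.

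\emph{Lower bound.} Take positive cliques $K_1,K_2$ of size $b=\lceil1/(\eps\alpha^2)\rceil$, and a vertex $u$ that is positive to both. These edges have weight $1$. The edges between $K_1$ and $K_2$ are negative and have weight $\alpha$. A single cluster has $\ell_\infty$-norm $\alpha b$, and the clustering $\{K_1\cup\{u\},K_2\}$ has $\ell_1$-norm $2b$.

Suppose that $\A$ is $\frac{1-\eps}\alpha$-approximate for the $\ell_\infty$-norm, and let $x_i=|\A(u)\cap K_i|$. Then $2b-x_1-x_2\le(1-\eps)b$. Since $x_1,x_2\le b$, this implies $x_1x_2\ge\eps b^2$. Hence
\[
\|y_\A\|_1\ge2\alpha\eps b^2\ge\frac{2b}\alpha,
\]
so $\A$ is not $\frac{1-\eps}\alpha$-approximate for the $\ell_1$-norm. Taking $\eps=1/2$ gives $n=O(1/\alpha^2)$ and a ratio of $\Omega(\sqrt n)$.
\end{proof}

\end{document}
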